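\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{S^{N-1}}
\newcommand{\bd}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Minimizing movements without regularity theory]{Minimizing Movements for Anisotropic and Inhomogeneous Curvature Flows without Regularity Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Chambolle, De Gennaro and Morini on the minimizing movements scheme for anisotropic, inhomogeneous mean curvature flow with forcing and mobility: the scheme converges to the viscosity solution and, when the energies converge, to a distributional solution. The proof uses no regularity theory for the minimizers. As a result, the distributional statement, which was restricted to low dimension, holds in every dimension and for merely continuous mobilities.
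\end{abstract}

\maketitle

\section{Introduction}

This paper concerns families of sets $t\mapsto E_t\subseteq\R^N$, $N\ge2$, whose outer normal velocity obeys the law
\begin{equation}\label{law}
V(x,t)=\psi(x,\nu_{E_t}(x))\big(-H^\phi_{E_t}(x)+f(x,t)\big),\qquad x\in\bd E_t.
\end{equation}
Here $\psi$ is a mobility, $f$ is a forcing term, and $H^\phi$ is the first variation of
\[
P_\phi(E)=\int_{\bd^*E}\phi(x,\nu_E(x))\ud\mathcal H^{N-1}(x).
\]
All the data may depend on the position.

The variational time discretization of such flows goes back to Almgren, Taylor and Wang \cite{ATW} and to Luckhaus and Sturzenhecker \cite{LS}. Its limits have been identified in two ways. They are distributional solutions if the perimeters converge \cite{LS,MSS}. If the scheme is applied to all level sets of a function, it converges to the viscosity solution \cite{Cha,EGI,CMP,DG}. For the inhomogeneous law \eqref{law}, whose level set equation is treated in \cite{GGIS,BP}, both results are due to Chambolle, De Gennaro and Morini \cite{CDM}.

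Two recent papers dispense with the convergence of the perimeters for translation invariant flows without forcing. De Gennaro and Stuvard \cite{DS} obtain generalized BV flows in the isotropic case for $N\le7$, through curvature estimates for the minimizers. Antonini, De Rosa, Morini and Stuvard \cite{ADMS} obtain BV flows in any dimension from non-fattening data, through elliptic regularization. Neither covers \eqref{law}, for which the proofs of \cite{CDM} are the only ones we know.

The hardest step in \cite{LS,MSS,CDM} is to show that the quotient $d/h$ in the Euler--Lagrange equation is the velocity of the sets. Here $d$ is the signed distance from the previous set $F$ and $h$ is the time step. This is done by writing $\bd F$ and the next boundary $\bd E$ as almost flat graphs near most points. It requires blow-ups, $\e$-regularity and a covering argument, and in \cite{CDM} it requires $N\le3$, or $N\le7$ with $\phi$ close to the Euclidean norm.

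We replace this step by the divergence theorem. Since $d=0$ on $\bd F$, every smooth field $Y$ satisfies
\begin{equation}\label{idea}
\int_{\bd^*E}d\;Y\cdot\nu_E=\int(\chi_E-\chi_F)\,\big(Y\cdot\nabla d+d\dive Y\big).
\end{equation}
After division by $h$, the dissipation bound disposes of the last term and of the region $\{|d|\ge Mh\}$, for $M$ large. What remains is controlled by the volume of the strip $\{|d|<Mh\}$, and this is estimated by comparing $F$ with its translates (Lemma \ref{tube}).

The second simplification is that one inequality of Caccioppoli type (Lemma \ref{cacc}) gives the evolution of balls, the $L^\infty$, $L^2$ and density estimates, and the consistency with the level set equation. Consistency is proved by propagating a strict barrier, so that no maxima of the discrete solutions have to be located.

Several ingredients are borrowed. The a priori estimates and the compactness argument are those of \cite{ATW,LS}, with the forcing handled as in \cite{FJM}. Calibrations, half-relaxed limits and the use of balls at critical points of test functions appear in \cite{CDM}, which builds on \cite{CMP,BS91}. Local barriers are in the spirit of \cite{BS98}, and the comparison argument is the classical one \cite{GGIS,CIL}. Measuring the tilt of an interface against a smooth field is familiar from \cite{LO}. Lemma \ref{mink} is a version, for varying sets, of known results on Minkowski content \cite{AFP,CLL}. We quote only textbook facts from measure theory and the theory of sets of finite perimeter \cite{AFP,Mag}, and from the theory of viscosity solutions \cite{CIL}.

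\subsection{Main results}
Throughout the paper we assume, with the terminology of Definition \ref{aniso}, that
\begin{equation}\tag{H0}\label{H0}
\begin{gathered}
\phi\text{ is a regular elliptic integrand and }\psi\text{ is an anisotropy},\\
f\text{ is bounded and measurable, and }f(\cdot,t)\text{ is continuous for every }t.
\end{gathered}
\end{equation}
For $h>0$, let $f_h(x,t)$ be the mean of $f(x,\cdot)$ over the interval $[kh,(k+1)h)$ containing $t$. For a bounded set $F$, let $T^-_{h,t}F$ and $T^+_{h,t}F$ be the least and the greatest minimizer of
\begin{equation}\label{scheme}
E\mapsto P_\phi(E)+\int_E\Big(\frac{\sd_F(x)}h-f_h(x,t)\Big)\ud x,
\end{equation}
where $\sd_F$ is the signed $\psi$-distance \eqref{sd}. The \emph{discrete flow} from $E_0$ is $E^h_t=E_0$ for $t<h$ and $E^h_t=T^-_{h,t-h}E^h_{t-h}$ for $t\ge h$. Any other choice of minimizers would do in the next two theorems.

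\begin{teo}[Flat flows]\label{T1}
Let $E_0$ be a bounded set of finite perimeter and let $T>0$. Every sequence $h\to0$ has a subsequence $h_j$ such that $E^{h_j}_t\to E_t$ in $L^1$ for all $t\in(0,T]$, where
\[
|E_t\triangle E_s|\le C|t-s|^{1/2},\qquad P_\phi(E_t)\le P_\phi(E_0)+C\qquad(0<s,t\le T).
\]
In particular $E_t$ has an $L^1$ limit $E_{0+}$ as $t\to0$. If $|\bd E_0|=0$, then $E_{0+}=E_0$.
\end{teo}

\begin{teo}[Distributional solutions]\label{T2}
Let $N\ge2$ be arbitrary and let $f$ be continuous. In the setting of Theorem \ref{T1}, suppose that
\begin{equation}\label{energy}
\lim_{j\to\infty}\int_0^TP_\phi(E^{h_j}_t)\ud t=\int_0^TP_\phi(E_t)\ud t.
\end{equation}
Then there is a function $v$ with $\int_0^T\int_{\bd^*E_t}v^2<\infty$ such that:
\begin{enumerate}
\item for a.e.\ $t$ the set $E_t$ has weak $\phi$-curvature $H^\phi_{E_t}=f-v$, which is therefore square integrable in space and time;
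\item for every $\eta\in C^1_c(\R^N\times[0,T))$,
\begin{equation}\label{transport}
\int_0^T\!\!\int_{E_t}\bd_t\eta+\int_{E_{0+}}\eta(\cdot,0)=-\int_0^T\!\!\int_{\bd^*E_t}\psi(x,\nu_{E_t})\,v\,\eta .
\end{equation}
\end{enumerate}
\end{teo}

Next, let $u_0$ be continuous and constant outside a compact set. The level set form of \eqref{law} is
\begin{equation}\label{pde}
\bd_tu+\psi(x,-\nabla u)\big(\dive[\nabla_p\phi(x,-\nabla u)]-f\big)=0,\qquad u(\cdot,0)=u_0.
\end{equation}
Set $u_h^\pm(\cdot,t)=u_0$ for $t<h$ and, for $t\ge h$,
\begin{equation}\label{uh}
\begin{aligned}
u_h^+(x,t)&=\sup\big\{s:\ x\in T^+_{h,t-h}\{u_h^+(\cdot,t-h)\ge s\}\big\},\\
u_h^-(x,t)&=\sup\big\{s:\ x\in T^-_{h,t-h}\{u_h^-(\cdot,t-h)> s\}\big\}.
\end{aligned}
\end{equation}
The operators $T^\pm_{h,t}$ are extended to sets with bounded complement in Section \ref{sec:scheme}. Define
\[
u^+(z)=\limsup_{h\to0,\ z'\to z}u_h^+(z'),\qquad u^-(z)=\liminf_{h\to0,\ z'\to z}u_h^-(z').
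\]

\begin{teo}[Viscosity solutions]\label{T3}
If $f$ is continuous, then $u^+$ is a viscosity subsolution and $u^-$ is a viscosity supersolution of \eqref{pde}.
\end{teo}

\begin{teo}[Convergence]\label{T4}
Suppose in addition that $\nabla_x\nabla_p\phi$, $\nabla^2_p\phi$, $\psi$ and $f$ are Lipschitz in $x$, uniformly for $|p|=1$ and $t\ge0$. Then $u=u^+=u^-$ is the unique viscosity solution of \eqref{pde}, it is continuous, and $u_h^\pm\to u$ locally uniformly.
\end{teo}

These are Theorems 1.1--1.4 of \cite{CDM}, without the bound on $N$ in Theorem \ref{T2} and without the Lipschitz continuity of $\psi$ in Theorems \ref{T2} and \ref{T3}. We have corrected two points of formulation. First, \cite{CDM} has $E_0$ in place of $E_{0+}$, which can fail when $|\bd E_0|>0$ (Remark \ref{trace}). Second, a term is missing there from the formula defining the weak curvature (Section \ref{sec:var}).

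\section{Preliminaries}

Boundary integrals are taken with respect to $\mathcal H^{N-1}$. The letters $c,C$ denote positive constants depending only on $N,\phi,\psi,\|f\|_\infty$ and, in Sections \ref{sec:flat} and \ref{sec:distr}, on $E_0$ and $T$. The step $h$ is always small.

\begin{defin}\label{aniso}
An \emph{anisotropy} is a continuous function $\psi(x,p)$ on $\R^N\times\R^N$, convex and positively $1$-homogeneous in $p$, with $\lambda^{-1}|p|\le\psi(x,p)\le\lambda|p|$ for some $\lambda\ge1$. An anisotropy $\phi$ is a \emph{regular elliptic integrand} if $\phi(x,\cdot)$ is bounded in $C^{2,1}(\Sph)$ uniformly in $x$, if $\phi$ and $\nabla_p\phi$ are Lipschitz in $x$ uniformly on $\Sph$, and if
\[
e\cdot\nabla_p^2\phi(x,n)e\ge\lambda^{-1}|e|^2\qquad\text{for }|n|=1,\ e\perp n.
\]
\end{defin}

We use one $\lambda$ for both $\phi$ and $\psi$. As is implicit in \cite{CDM}, in Theorems \ref{T2}--\ref{T4} the derivatives $\nabla_x\phi$, $\nabla_x\nabla_p\phi$, $\nabla_p^2\phi$ that enter the equations are understood to be continuous for $p\ne0$. By convexity and ellipticity, for $q\ne0$,
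\begin{equation}\label{convex}
\nabla_p\phi(x,q)\cdot p\le\phi(x,p),\quad\text{with equality if and only if }p\in[0,\infty)\,q.
\end{equation}
The functional $P_\phi$ is lower semicontinuous in $L^1_{loc}$ and satisfies $P_\phi(E\cap F)+P_\phi(E\cup F)\le P_\phi(E)+P_\phi(F)$.

Let $\psi^\circ(x,e)=\max\{p\cdot e:\psi(x,p)\le1\}$, so that $\psi(x,p)=\max\{p\cdot e:\psi^\circ(x,e)\le1\}$. The \emph{$\psi$-length} of a curve $\gamma$ is $\int\psi^\circ(\gamma,\dot\gamma)$, and $\dist^\psi(x,y)$ is the infimum of the $\psi$-lengths of curves from $x$ to $y$. We set
\begin{equation}\label{sd}
\sd_F(x)=\inf_{y\in F}\dist^\psi(y,x)-\inf_{y\notin F}\dist^\psi(x,y),
\end{equation}
with $\sd_\emptyset=+\infty$ and $\sd_{\R^N}=-\infty$. Then $|\sd_F|$ and $\dist(\cdot,\bd F)$ agree up to a factor $\lambda$. Moreover $\sd_F(y)-\sd_F(x)\le\dist^\psi(x,y)$. This follows from the triangle inequality, after cutting the curves at $\bd F$ if $x\in F$ and $y\notin F$. Hence $\sd_F$ is Lipschitz and
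\begin{equation}\label{eik}
\psi(x,\nabla\sd_F)\le1\quad\text{a.e.}
\end{equation}

Passing to complements and replacing $(\phi,\psi,f)$ by $(\phi(x,-p),\psi(x,-p),-f)$ preserves the hypotheses and the perimeter, and changes the sign of $\sd_F$. We refer to this as \emph{symmetry}.

\subsection{The first variation of the $\phi$-perimeter}\label{sec:var}
For a diffeomorphism $\Phi$, the area formula gives $P_\phi(\Phi(E))=\int_{\bd^*E}\phi(\Phi,(\operatorname{cof}\nabla\Phi)\nu_E)$. Differentiating along $\Phi=\mathrm{id}+\e X$, with $X\in C^1_c(\R^N;\R^N)$, we find
\begin{equation}\label{var}
\delta P_\phi(E)[X]=\int_{\bd^*E}\nabla_x\phi\cdot X+\phi\dive X-\nu_E\cdot(\nabla X\,\nabla_p\phi),
\end{equation}
where $\phi$ and its derivatives are evaluated at $(x,\nu_E)$. We say that $E$ has \emph{weak $\phi$-curvature} $H^\phi_E\in L^1(\bd^*E)$ if $\delta P_\phi(E)[X]=\int_{\bd^*E}H^\phi_E\,X\cdot\nu_E$ for all $X$. The expression for the first variation printed in \cite[Section 2.1]{CDM} omits the tangential part of $\nabla_p\phi$ in the last term of \eqref{var}. The two agree when $\phi=a(x)|p|$.

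\section{The minimizing movements approach}

\subsection{The discrete scheme}\label{sec:scheme}
Fix $h$, $t$ and a set $F$ with compact nonempty boundary. Put $g=\sd_F/h-f_h(\cdot,t)$ and
\[
J(E)=P_\phi(E)+\int_Eg^++\int_{E^c}g^-.
\]
If $F$ is bounded, $J$ differs from \eqref{scheme} by the constant $\int g^-$. Since $J$ is invariant under symmetry, it also defines the scheme when $F^c$ is bounded. The sets $\emptyset$ and $\R^N$ are left fixed.

\begin{lemma}\label{mono}
Up to null sets, $J$ has a least and a greatest minimizer, and both are nondecreasing in $F$.
\end{lemma}

\begin{proof}
The functional $J$ is finite at $\emptyset$ or at $\R^N$, and its sublevel sets are compact in $L^1_{loc}$. If $F_1\subseteq F_2$, then $g_1\ge g_2$, and so
\[
J_1(E_1\cap E_2)+J_2(E_1\cup E_2)\le J_1(E_1)+J_2(E_2).
\]
Thus, if $E_i$ minimizes $J_i$, then $E_1\cap E_2$ minimizes $J_1$ and $E_1\cup E_2$ minimizes $J_2$. For $F_1=F_2$ this shows that the minimizers form a lattice, whose extreme elements are found by minimizing and maximizing $\int_Ee^{-|x|}$. The general case gives the monotonicity.
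\end{proof}

In the next three lemmas $E$ is any minimizer of $J$.

\begin{lemma}\label{cacc}
For every Lipschitz function $w\ge0$ with compact support,
\begin{equation}\label{C}
\int_{\bd^*E}w\,\phi(x,\nu_E)+\int_Eg\,w\le\int_E\phi(x,\nabla w).
\end{equation}
If $\zeta$ is a Lipschitz field near $\spt w$ with $\zeta\cdot p\le\phi(x,p)$ for all $p$, and $\zeta\cdot\nabla w=\phi(x,\nabla w)$ a.e.\ in $E$, then
\begin{equation}\label{calib}
\int_E(g+\dive\zeta)\,w\le0.
\end{equation}
\end{lemma}

\begin{proof}
Let $E^{(1)}$ be the set of points of density one. For a.e.\ $s>0$, the formula for the perimeter of an intersection \cite[Theorem 16.3]{Mag} turns $J(E)\le J(E\cap\{w\le s\})$ into
\[
P_\phi(E;\{w>s\})+\int_{E\cap\{w>s\}}g\le P_\phi(\{w\le s\};E^{(1)}).
\]
Integration in $s$ and the coarea formula give \eqref{C}. In the second case, the right-hand side of \eqref{C} equals $\int_{\bd^*E}w\,\zeta\cdot\nu_E-\int_Ew\dive\zeta$, and $\zeta\cdot\nu_E\le\phi(x,\nu_E)$.
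\end{proof}

\begin{lemma}\label{ball}
There is a constant $K$ with the following property. Let $2Kh\le R^2\le1$ and $\rho=R-Kh/R$. If $B_R(x_0)\cap F=\emptyset$, then $|B_\rho(x_0)\cap E|=0$. If $B_R(x_0)\subseteq F$, then $|B_\rho(x_0)\setminus E|=0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the first claim. Take $x_0=0$ and
\[
w=\min\{(\rho-|x|)^+,R/4\},\qquad\zeta=\theta(|x|)\nabla_p\phi(x,-x),
\]
where $\theta=0$ on $[0,R/8]$, $\theta=1$ on $[R/4,\infty)$, and $\theta$ is affine in between. Since $\rho\ge R/2$, we have $\theta=1$ wherever $\nabla w\ne0$, so \eqref{calib} applies. In $B_\rho$ we have $|\dive\zeta|\le C/R$ and $g\ge K/(\lambda R)-\|f\|_\infty$. Hence $g+\dive\zeta>0$ there if $K$ is large, and $|E\cap B_\rho|=0$.
\end{proof}

Taking $R=1$, and then $R=\sqrt{2Kh}$, we obtain
\begin{gather}
F\subseteq\overline B_L\ \Longrightarrow\ |E\setminus\overline B_{L+Kh}|=0,\qquad\text{and likewise for }F^c,\ E^c;\label{bounded}\\
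|\sd_F|\le C\sqrt h\quad\text{on }\spt D\chi_E\text{ and a.e.\ on }E\triangle F.\label{Linf}
\end{gather}

\begin{lemma}\label{est}
For $x\in\spt D\chi_E$ and $0<r\le c\sqrt h$,
\begin{equation}\label{dens}
\min\{|B_r(x)\cap E|,\ |B_r(x)\setminus E|\}\ge cr^N.
\end{equation}
Moreover, if $F$ is bounded,
\begin{equation}\label{L2}
\int_{\bd^*E}\sd_F^2\le C\int_{E\triangle F}|\sd_F|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Linf}, $|g|\le Ch^{-1/2}$ in $B_{\sqrt h}(x)$. Let $m(r)=|E\cap B_r(x)|>0$. Letting $w$ approximate $\chi_{B_r(x)}$ radially in \eqref{C}, and using the isoperimetric inequality, we get for a.e.\ $r<\sqrt h$
\[
c\,m^{\frac{N-1}N}\le P(E;B_r(x))+m'\le Cm'+Ch^{-1/2}m.
\]
For $r\le c\sqrt h$ the last term is absorbed on the left, so $(m^{1/N})'\ge c$. Together with symmetry, this gives \eqref{dens}.

Now write $d=\sd_F$ and take $w=(d^+)^2$ in \eqref{C}, cut off away from the bounded set $E$. Where $w>0$ we have $g\ge-\|f\|_\infty$, and $d^+\le C$ a.e.\ in $E$. Therefore $\int_{\bd^*E}(d^+)^2\le C\int_{E\setminus F}|d|$. The symmetric form of \eqref{C}, with $w=(d^-)^2$, gives the other half of \eqref{L2}.
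\end{proof}

By \eqref{dens} and Lebesgue's density theorem, $\spt D\chi_E$ is a null set. So $E$ has a closed representative, the support of $\chi_E\ud x$, and an open one, its interior. All sets between these two have boundary $\spt D\chi_E$ and the same signed distance. We take $T^+_{h,t}F$ closed and $T^-_{h,t}F$ open. Then the inclusions of Lemmas \ref{mono} and \ref{ball} hold pointwise, and symmetry exchanges $T^+$ and $T^-$.

The next lemma is purely geometric.

\begin{lemma}\label{tube}
Let $F$ be a bounded set of finite perimeter that satisfies \eqref{dens} at all points of $\bd F$ and all radii up to $r$. Let $\Lambda=2\lambda+2$, let $A$ be a Borel set and put $A'=A+B_{2\Lambda r}$. Then, for all $n\in\Sph$ and $\delta\in(0,1]$,
\begin{equation}\label{tubeloc}
|A\cap\{|\sd_F|<r\}|\le2r\int_{A'\cap\bd^*F}\Big(\sup_{A'}\psi(\cdot,n)+\delta+C\delta^{-N}|\nu_F-n|\Big).
\end{equation}
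In particular,
\begin{equation}\label{tubeglob}
|\{|\sd_F|<r\}|\le Cr\,P_\phi(F).
\end{equation}
\end{lemma}

\begin{proof}
Write $\chi=\chi_F$. For a Borel set $S$, a vector $e$ and $\rho>|e|$,
\begin{equation}\label{transl}
\int_S\big(\chi(x+e)-\chi(x)\big)^+\ud x\le\int_{(S+B_\rho)\cap\bd^*F}(-e\cdot\nu_F)^+ .
\end{equation}
This follows by mollifying $\chi$ and integrating along segments. Set
\[
a=\sup_{A'}\psi(\cdot,n),\qquad\tau=(a+\delta)r\,n,\qquad Q=\{e:\ |e|\le\Lambda,\ e\cdot n\ge0\}.
\]

Let $x\in A$ satisfy $0<\sd_F(x)<r$. Some $y\in\bd F$ is joined to $x$ by a curve of $\psi$-length less than $r$. This curve lies in $B_{\lambda r}(x)\subseteq A'$, so $(x-y)\cdot n\le ar$. It follows that
\[
B_{\delta r}(y)\subseteq x-\tau+rQ.
\]
By \eqref{dens}, $F$ fills a volume at least $c(\delta r)^N$ of this ball. Recall that $x\notin F$. Distinguishing whether $x-\tau\in F$ or not, we get
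\[
1\le\big(\chi(x-\tau)-\chi(x)\big)^++C\delta^{-N}\int_Q\big(\chi(x-\tau+re)-\chi(x-\tau)\big)^+\ud e .
\]
Integrate in $x$ and apply \eqref{transl} to both terms. Since $(\tau\cdot\nu_F)^+\le(a+\delta)r$, and $(-e\cdot\nu_F)^+\le\Lambda|\nu_F-n|$ for $e\in Q$, the measure of $A\cap\{0<\sd_F<r\}$ is at most half the right-hand side of \eqref{tubeloc}.

The same bound holds for $A\cap\{-r<\sd_F<0\}$, by symmetry with $-n$ in place of $n$. Finally, $\{\sd_F=0\}=\bd F$ is null. For \eqref{tubeglob} take $A=\R^N$ and $\delta=1$.
\end{proof}

\subsection{Existence of flat flows}\label{sec:flat}

\begin{proof}[Proof of Theorem \ref{T1}]
For $1\le k\le T/h$ write
\[
E^k=E^h_{kh},\qquad P_k=P_\phi(E^k),\qquad D_k=\frac1h\int_{E^k\triangle E^{k-1}}|\sd_{E^{k-1}}|,
\]
with $E^0=E_0$ and $P_0=P_\phi(E_0)$. By \eqref{bounded}, all these sets lie in a fixed ball. Comparing $E^k$ with $E^{k-1}$ gives
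\begin{equation}\label{diss}
P_k+D_k\le P_{k-1}+\|f\|_\infty|E^k\triangle E^{k-1}|,
\end{equation}
and in particular $P_1+D_1\le C$. For $k\ge2$ and $l\le c\sqrt h$, split $E^k\triangle E^{k-1}$ according to whether $|\sd_{E^{k-1}}|<l$. By \eqref{tubeglob},
\begin{equation}\label{L1}
|E^k\triangle E^{k-1}|\le Cl\,P_{k-1}+hD_k/l.
\end{equation}
With $l=2(1+\|f\|_\infty)h$, \eqref{diss} becomes $P_k+D_k/2\le(1+Ch)P_{k-1}$. Hence
\begin{equation}\label{apriori}
\max_kP_k+\sum_kD_k\le C.
\end{equation}
Summing \eqref{L1} with $l=c\sqrt{h/(k-i)}$ now yields $|E^k\triangle E^i|\le C\sqrt{(k-i)h}$ for $1\le i<k$. Compactness in $BV$ and a diagonal argument give the subsequence and the two estimates.

We also have $|E^h_t\triangle E^h_h|\le C\sqrt t$ for $t\ge h$. If $|\bd E_0|=0$, then $|E^h_h\triangle E_0|\le|\{|\sd_{E_0}|\le C\sqrt h\}|\to0$ by \eqref{Linf}. Thus $|E_t\triangle E_0|\le C\sqrt t$.
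\end{proof}

\subsection{Existence of distributional solutions}\label{sec:distr}
We assume the hypotheses of Theorem \ref{T2} and write $h$ for $h_j$. Let $\Omega=\overline B_L\times[0,T]$, with $L$ so large that all the sets lie in $B_{L-1}$. On $\Omega$ consider the measures
\[
\mu_h=\mathcal H^{N-1}|_{\bd^*E^h_t}\ud t,\qquad\mu=\mathcal H^{N-1}|_{\bd^*E_t}\ud t,
\]
with outer normals $\nu_h$ and $\nu$. For $t\ge h$ put $d_h(\cdot,t)=\sd_{E^h_{t-h}}$ and $v_h=d_h/h$, and let $v_h=0$ for $t<h$. (Once the discrete flow is empty it stays empty, and such times contribute nothing below.) By \eqref{apriori} and \eqref{L2},
\begin{equation}\label{bounds}
\int_h^T\!\!\int_{E^h_t\triangle E^h_{t-h}}|d_h|\le Ch^2,\qquad\int v_h^2\ud\mu_h\le C.
\end{equation}

The following lemma is classical \cite{Res,Hut}, and we include its proof.

\begin{lemma}\label{resh}
There is $v\in L^2(\mu)$ such that, along a subsequence and for all $G\in C(\Omega\times\Sph)$,
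\[
\int G(z,\nu_h)\ud\mu_h\to\int G(z,\nu)\ud\mu,\qquad\int v_h\,G(z,\nu_h)\ud\mu_h\to\int v\,G(z,\nu)\ud\mu .
\]
\end{lemma}

\begin{proof}
Take a weak$^*$ limit of the images of $\mu_h$ under $z\mapsto(z,\nu_h(z))$. Disintegrate it into a measure $\mu'$ on $\Omega$ and probabilities $\pi_z$ on $\Sph$, and let $b(z)=\int n\ud\pi_z(n)$. The $L^1$ convergence of the sets gives $\nu_h\mu_h\overset*\rightharpoonup\nu\mu$, so $b\mu'=\nu\mu$. By homogeneity and \eqref{energy},
\[
\int\phi(x,b)\ud\mu'=\int\phi(x,\nu)\ud\mu=\iint\phi(x,n)\ud\pi_z(n)\ud\mu'.
\]
So Jensen's inequality is an equality for $\mu'$-a.e.\ $z$. Then $b\ne0$, and \eqref{convex} with $q=b$ shows that $\pi_z$ is a Dirac mass. Hence $|b|=1$, $\mu'=\mu$ and $b=\nu$, which is the first claim.

By \eqref{bounds}, the functionals $G\mapsto\int v_hG(z,\nu_h)\ud\mu_h$ converge along a subsequence. By the first claim, their limit is bounded by $C\|G(\cdot,\nu)\|_{L^2(\mu)}$. Riesz's theorem provides $v$.
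\end{proof}

\begin{lemma}\label{mink}
Fix $M>0$ and let $S_h=\{(x,t):\ 2h\le t\le T,\ |d_h(x,t)|<Mh\}$. Then
\[
\limsup_{h\to0}\frac{|S_h|}{2Mh}\le\int\psi(x,\nu)\ud\mu .
\]
\end{lemma}

\begin{proof}
For small $h$, Lemma \ref{tube} applies to $F=E^h_{t-h}$, $t\ge2h$, with $r=Mh$. In particular the measures $m_h=(2Mh)^{-1}\chi_{S_h}\ud x\ud t$ on $\Omega$ are bounded. It suffices to prove $m\le\psi(x,\nu)\mu$ for each weak$^*$ limit point $m$.

Let $U\subset U'$ be concentric balls in $\R^{N+1}$, with $U$ open and $U'$ closed and strictly larger. Applying \eqref{tubeloc} to the time slices of $U$ gives, for small $h$,
\[
m_h(U)\le\int_{U'}\Big(\max_{U'}\psi(\cdot,n)+\delta+C\delta^{-N}|\nu_h-n|\Big)\ud\mu_h .
\]
Pass to the limit by Lemma \ref{resh}, and then shrink $U$ and $U'$ to a given closed ball $B$. We obtain
\[
m(B)\le\int_B\Big(\max_B\psi(\cdot,n)+\delta+C\delta^{-N}|\nu-n|\Big)\ud\mu\qquad\text{for all }B,\ n,\ \delta.
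\]
By Besicovitch's differentiation theorem, $m\ll\mu$. At a Lebesgue point $z=(x,t)$ of $\nu$ and of $\mathrm dm/\mathrm d\mu$, choose $n=\nu(z)$ and shrink $B$ to $z$. This gives $\frac{\mathrm dm}{\mathrm d\mu}(z)\le\psi(x,\nu(z))+\delta$, and $\delta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textbf{Step 1: the curvature.} Since $g$ is continuous, minimality gives, for $t\ge h$ and $X\in C^1_c$,
\[
\delta P_\phi(E^h_t)[X]=\int_{\bd^*E^h_t}\big(f_h(\cdot,t-h)-v_h\big)X\cdot\nu_h .
\]
Multiply by a function in $C_c(0,T)$ and integrate in time. The integrand in \eqref{var} is continuous in $(x,\nu_E)$, and $f_h\to f$ uniformly on $\Omega$, so Lemma \ref{resh} lets us pass to the limit. Using a countable dense set of fields $X$, we get $H^\phi_{E_t}=f-v$ for a.e.\ $t$.

\textbf{Step 2: the gradient of the distance.} Fix $M>0$ and a smooth field $\xi(x,t)$ with $\psi^\circ(x,\xi)\le1$ on $\Omega$. Put
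\[
\e(\xi)=\int\big(\psi(x,\nu)-\xi\cdot\nu\big)\ud\mu .
\]
The integrand is nonnegative, and $\inf_\xi\e(\xi)=0$. Indeed, take a measurable field with $\psi^\circ(x,\xi)\le1$ and $\xi\cdot\nu=\psi(x,\nu)$, approximate it in $L^1(\mu)$ by continuous fields, divide these by $\max\{1,\psi^\circ(x,\xi)\}$, and then shrink them slightly and mollify.

By \eqref{eik}, $0\le1-\xi\cdot\nabla d_h\le C$ a.e. The function $\theta_h=\min\{1,(\frac12-\frac{d_h}{2Mh})^+\}$ differs from $\chi_{E^h_{t-h}}$ only in $S_h$, for $t\ge2h$, and $|S_h|\to0$. Therefore
\[
\frac1{2Mh}\int_{S_h}\xi\cdot\nabla d_h=\int_{2h}^T\!\!\int\theta_h\dive\xi\ \longrightarrow\ \int_0^T\!\!\int_{E_t}\dive\xi=\int\xi\cdot\nu\ud\mu .
\]
Together with Lemma \ref{mink}, this gives
\begin{equation}\label{tilt}
\limsup_{h\to0}\frac1h\int_{S_h}(1-\xi\cdot\nabla d_h)\le2M\e(\xi).
\end{equation}

\textbf{Step 3: the velocity.} Let $\eta\in C^1_c(\R^N\times(0,T))$ with $|\eta|\le1$, and let $q_h=(\chi_{E^h_t}-\chi_{E^h_{t-h}})/h$. Apply the divergence theorem to the Lipschitz field $d_h\eta\xi$ on $E^h_t$ and on $E^h_{t-h}$. It vanishes on $\bd E^h_{t-h}$, so we get \eqref{idea} with $Y=\eta\xi$. After integration in time,
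\[
\iint q_h\eta-\int v_h\,\eta\,\xi\cdot\nu_h\ud\mu_h=\iint q_h\Big[\eta\,(1-\xi\cdot\nabla d_h)-d_h\dive(\eta\xi)\Big].
\]
For small $h$ only times $t\ge2h$ contribute, and outside $S_h$ we have $1\le|d_h|/(Mh)$. So the right-hand side is at most, in absolute value,
\[
\frac1h\int_{S_h}(1-\xi\cdot\nabla d_h)+\Big(\frac C{Mh}+\|\dive(\eta\xi)\|_\infty\Big)\iint|q_h|\,|d_h| .
\]
By \eqref{bounds}, the last integral is at most $Ch$. On the left-hand side, $\iint q_h\eta\to-\int_0^T\int_{E_t}\bd_t\eta$, and Lemma \ref{resh} applies to the second term. Using \eqref{tilt}, we conclude that
\[
\Big|\int_0^T\!\!\int_{E_t}\bd_t\eta+\int v\,\eta\,\xi\cdot\nu\ud\mu\Big|\le2M\e(\xi)+\frac CM .
\]
Now let $\e(\xi)\to0$. The fields $\xi$ are uniformly bounded, so $\xi\cdot\nu\to\psi(x,\nu)$ in $L^2(\mu)$. Then let $M\to\infty$. This proves \eqref{transport} when $\eta$ vanishes near $t=0$. The general case follows by a cutoff in time, because $E_t\to E_{0+}$ in $L^1$.
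\end{proof}

\begin{oss}\label{trace}
Some condition such as $|\bd E_0|=0$ is needed to have $E_{0+}=E_0$; compare \cite{DS,ADMS}. Let $\phi=\psi=|\cdot|$ and $f=0$. Let $E_0$ be the union of $\{\frac12<|x|<1\}$ and of balls that are dense in $B_{1/2}$, with radii so small that $P(E_0)<\infty$ and $|E_0|<|B_1|$. Then $\sd_{E_0}\le0$ in $B_1$, and $\sd_{E_0}=\sd_{B_1}$ outside $B_{3/4}$.

For small $h$, Lemma \ref{ball} shows that every minimizer for $F=E_0$ or $F=B_1$ contains a neighborhood of $\bd B_{3/4}$. It then contains $B_{3/4}$, since filling a hole lowers the energy. So the discrete flows from $E_0$ and from $B_1$ coincide for $t\ge h$. The latter consists of concentric balls, so \eqref{energy} holds, whereas $E_{0+}=B_1\ne E_0$.
\end{oss}

\section{Viscosity solutions}

In this section $f$ is continuous. We use only Lemmas \ref{mono}--\ref{ball} and the choice of representatives made after Lemma \ref{est}.

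\subsection{The level set approach}
For $p\ne0$ and a symmetric matrix $X$, set
\[
H(x,p,X)=\tr\nabla_x\nabla_p\phi(x,-p)-\nabla_p^2\phi(x,-p):X,
\]
so that $H(x,\nabla\eta,\nabla^2\eta)=\dive[\nabla_p\phi(x,-\nabla\eta)]$. On each bounded time interval, sub- and supersolutions are required to be spatially constant outside a compact set.

\begin{defin}\label{visc}
An upper semicontinuous function $u$ is a \emph{subsolution} of \eqref{pde} if $u(\cdot,0)\le u_0$ and the following holds whenever $\eta$ is $C^2$ near $\bar z=(\bar x,\bar t)$, $\bar t>0$, and $u-\eta$ has a local maximum at $\bar z$.
\begin{itemize}
\item[(i)] If $\nabla\eta(\bar z)\ne0$, then $\bd_t\eta+\psi(\bar x,-\nabla\eta)\big(H(\bar x,\nabla\eta,\nabla^2\eta)-f\big)\le0$ at $\bar z$.
\item[(ii)] If $\eta(x,t)=\eta(\bar z)+\bd_t\eta(\bar z)(t-\bar t)+O(|x-\bar x|^3+|t-\bar t|^2)$, then $\bd_t\eta(\bar z)\le0$.
\end{itemize}
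\emph{Supersolutions} are lower semicontinuous and are defined with minima and the reverse inequalities. A \emph{solution} is both.
\end{defin}

This is the definition of \cite{CDM}, up to the usual passage from global to local test functions.

By \eqref{bounded} and induction, $\min u_0\le u_h^\pm\le\max u_0$, and $u_h^\pm(\cdot,t)$ equals the value of $u_0$ at infinity outside $\overline B_{L+Kt}$, for a fixed $L$. So the level sets in \eqref{uh} have compact boundary, and $u^\pm$ are constant outside a compact set on bounded time intervals. Lemma \ref{mono} gives $u_h^-\le u_h^+$. It also shows that $-u_h^-$ is the function $u_h^+$ associated with the symmetric data and $-u_0$. Hence in Theorem \ref{T3} it is enough to treat $u^+$.

\begin{lemma}\label{speed}
We have $u^+(\cdot,0)=u_0$. Moreover, with $\kappa=1/(16K)$,
\begin{equation}\label{cone}
u^+(x_0,t_0+\kappa R^2)\le\max_{\overline B_R(x_0)}u^+(\cdot,t_0)\qquad\text{for all }x_0,\ t_0\ge0,\ 0<R\le1.
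\end{equation}
\end{lemma}

\begin{proof}
Let $h\le R^2/(8K)$, and suppose that $u_h^+(\cdot,t)\le s$ in a ball of radius $R'\in[R/2,R]$. Apply Lemma \ref{ball} to the superlevel sets above $s$. It shows that $u_h^+(\cdot,t+h)\le s$ in the concentric ball of radius $R'-2Kh/R$. By iteration,
\[
u_h^+\le\sup_{B_R(x_0)}u_h^+(\cdot,t_0)\qquad\text{in }B_{R/2}(x_0)\times[t_0,t_0+2\kappa R^2].
\]
Letting $h\to0$ gives \eqref{cone}. For $t_0=0$ it also gives $u^+(x_0,0)\le\sup_{B_R(x_0)}u_0$, and so $u^+(\cdot,0)\le u_0$. The opposite inequality is clear.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Write $u=u^+$ and $u_h=u_h^+$. Let $\eta$ and $\bar z$ be as in Definition \ref{visc}, with $u(\bar z)=\eta(\bar z)$.

In case (ii), \eqref{cone} gives, for small $R$,
\[
\eta(\bar z)\le\max_{\overline B_R(\bar x)}\eta(\cdot,\bar t-\kappa R^2)=\eta(\bar z)-\kappa R^2\bd_t\eta(\bar z)+O(R^3).
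\]
Hence $\bd_t\eta(\bar z)\le0$.

In case (i), we add $|z-\bar z|^4$ to $\eta$ to make the maximum strict, and we suppose that the inequality fails. Then there is a number $V\ne0$ such that, at $\bar z$,
\begin{equation}\label{V}
\bd_t\eta>V\psi(\bar x,-\nabla\eta),\qquad V+H(\bar x,\nabla\eta,\nabla^2\eta)-f>0.
\end{equation}
If $V<0$, we also fix a vector $e$ such that, at $\bar z$,
\begin{equation}\label{e}
\psi^\circ(\bar x,e)<1,\qquad\bd_t\eta>-V\nabla\eta\cdot e.
\end{equation}
Write $B_r=B_r(\bar x)$ and $Q_r=B_r\times(\bar t-r,\bar t+r)$. Choose $r<\bar t$ so small that, in $\overline Q_r$, we have $\nabla\eta\ne0$, $u<\eta$ except at $\bar z$, and \eqref{V} and \eqref{e} hold with each term evaluated at an arbitrary point. By compactness there is $\delta>0$ such that, for small $h$,
\begin{equation}\label{barrier}
u_h\le\eta-\delta
\end{equation}
in $\overline Q_r\setminus Q_{r/2}$. We shall prove that \eqref{barrier} holds in all of $Q_r$, which contradicts $u(\bar z)=\eta(\bar z)$.

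By induction on the time steps, we may fix $t$ with $|t-\bar t|<r/2$ and assume \eqref{barrier} in $B_r$ at time $t-h$. Fix $s\in\R$ and let
\[
F=\{u_h(\cdot,t-h)\ge s\},\qquad E=T^+_{h,t-h}F,\qquad w=\big(s+\delta-\eta(\cdot,t)\big)^+\ \text{ in }B_r.
\]
By \eqref{uh}, it suffices to show that $w=0$ on $E\cap B_r$.

\textbf{Step 1.} We claim that $\sd_F(x)\ge Vh$ whenever $x\in B_{r/2}$ and $w(x)>0$. By the induction hypothesis, a point $y\in B_r$ with $\eta(y,t-h)\le\eta(x,t)$ satisfies $u_h(y,t-h)<s$, and so $y\notin F$.

If $V>0$, let $y$ be joined to $x$ by a curve of $\psi$-length less than $Vh$. The curve stays in $B_r$ for small $h$, and
\[
\eta(y,t-h)-\eta(x,t)\le Vh\max_{\overline Q_r}\psi(\cdot,-\nabla\eta)-h\min_{\overline Q_r}\bd_t\eta<0.
\]
So no such $y$ lies in $F$, and $\sd_F(x)\ge Vh$.

If $V<0$, take $y=x-Vhe$. By \eqref{e}, $\dist^\psi(x,y)\le|V|h$ and $\eta(y,t-h)<\eta(x,t)$. So $y\notin F$, and again $\sd_F(x)\ge Vh$.

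\textbf{Step 2.} Since $u_h(\cdot,t)\ge s$ on $E$, inequality \eqref{barrier} shows that $w=0$ on $E\cap(B_r\setminus B_{r/2})$. We can therefore cut $w$ off near $\bd B_r$ without changing it on $E\cap B_r$. Then \eqref{calib} applies with $\zeta=\nabla_p\phi(x,-\nabla\eta(x,t))$. By Step 1 and \eqref{V}, on $E\cap\{w>0\}$ we have
\[
g+\dive\zeta\ge V-f_h(x,t-h)+H(x,\nabla\eta,\nabla^2\eta)>0.
\]
Hence $E\cap\{w>0\}$ is null. Since $\{w>0\}$ is open and $E$ is the support of $\chi_E\ud x$, it is empty. \qed

\subsection{Proof of Theorem \ref{T4}}
It suffices to prove that every subsolution $u_1$ lies below every supersolution $u_2$. Indeed, this gives uniqueness and $u^+\le u^-$. Together with $u_h^-\le u_h^+$, it shows that the upper and lower relaxed limits of $u_h^+$ and $u_h^-$ all coincide, which is locally uniform convergence to a continuous function.

The comparison principle is known \cite{GGIS}, and we recall the argument. Write the equation as $\bd_tu-\tr(A(x,\nabla u)\nabla^2u)+b(x,t,\nabla u)=0$, where
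\[
A(x,p)=\psi(x,-p)\nabla^2_p\phi(x,-p),\qquad b(x,t,p)=\psi(x,-p)\big(\tr\nabla_x\nabla_p\phi(x,-p)-f(x,t)\big).
\]
The function $b$ is Lipschitz in $x$ with constant $C|p|$. The matrix $A$ is $0$-homogeneous in $p$ and Lipschitz in $x$. It annihilates $p$ and is uniformly positive on $p^\perp$. So $\sigma=A^{1/2}$ is Lipschitz in $x$, uniformly in $p$.

Suppose that $u_1>u_2$ somewhere in $\R^N\times[0,T)$. For small $\gamma>0$, the function
\[
u_1(x,t)-u_2(y,s)-\frac\gamma{T-t}-\frac{|x-y|^4}{4\e}-\frac{(t-s)^2}{2\delta}\qquad(0\le t<T,\ 0\le s\le T)
\]
has a supremum bounded below by a positive number independent of $\e,\delta\in(0,1)$. It is attained at a point $(x,t,y,s)$ in a fixed bounded set, because $u_1$ and $u_2$ are spatially constant outside a compact set. Let $\delta\to0$ first and then $\e\to0$. By the penalization lemma \cite[Proposition 3.7]{CIL}, $|t-s|\to0$ in the first limit and $|x-y|^4/\e\to0$ in the second. Since $u_1\le u_2$ at time $0$, eventually $t,s\in(0,T)$.

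If $x=y$, Definition \ref{visc}(ii) gives $\gamma(T-t)^{-2}+(t-s)/\delta\le0\le(t-s)/\delta$, which is absurd. So $p=|x-y|^2(x-y)/\e\ne0$. The theorem on sums \cite[Theorem 3.2]{CIL} provides an element of the closed superjet of $u_1$ at $(x,t)$ and one of the closed subjet of $u_2$ at $(y,s)$ with the following properties. Both have spatial gradient $p$, their time derivatives differ by $\gamma(T-t)^{-2}$, and their spatial Hessians $X,Y$ satisfy
\[
Xe\cdot e-Ye'\cdot e'\le\frac C\e|x-y|^2|e-e'|^2\qquad\text{for all }e,e'\in\R^N.
\]
Take for $e,e'$ the columns of $\sigma(x,p)$ and $\sigma(y,p)$, and subtract the two viscosity inequalities. We obtain
\[
\frac\gamma{T^2}\le C\,\frac{|x-y|^4}\e+C|p|\,|f(y,t)-f(y,s)| .
\]
The right-hand side vanishes as $\delta\to0$ and then $\e\to0$, a contradiction. \qed

\end{document}
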